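\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\SHM}{\mathcal{SHM}}
\newcommand{\dist}{\operatorname{dist}}

\title[Strongly Haar-meager sets]{Every Haar-meager set is a union of two strongly Haar-meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Borel subset $B$ of an abelian Polish group $X$ is Haar-meager if some continuous map $2^\omega\to X$ pulls every translate of $B$ back to a meager set. It is strongly Haar-meager if some nonempty compact subset of $X$ meets every translate of $B$ in a relatively meager set. Darji asked whether these notions coincide and whether strongly Haar-meager sets form a $\sigma$-ideal.

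We settle both problems in every abelian Polish group. Each Haar-meager set is a union of two strongly Haar-meager sets. The two notions coincide if and only if strongly Haar-meager sets form an ideal, and this happens exactly when every compact subset of $X$ lies in a locally compact subgroup. In particular, strongly Haar-meager sets do not form an ideal in $\Z^\omega$, in $\R^\omega$ or in any infinite-dimensional separable Banach space. This also answers two questions of Elekes, Nagy, Po\'or and Vidny\'anszky.
\end{abstract}

\maketitle

\section{Introduction}

Our notation is that of \cite{Kechris}. The set of natural numbers is $\omega$, a natural number is the set of its predecessors, and a Cantor set is a space homeomorphic to $2^\omega$. Throughout, $X$ is an abelian Polish group.

The paper compares two notions of smallness introduced by Darji in \cite{Darji}.

\begin{df}
Let $A\subseteq X$.
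\begin{itemize}
\item $A$ is Haar-meager ($A\in\HM$) if there are a Borel set $B\supseteq A$ and a continuous map $f\colon2^\omega\to X$ such that $f^{-1}[B+x]$ is meager in $2^\omega$ for all $x\in X$.
\item $A$ is strongly Haar-meager ($A\in\SHM$) if there are a Borel set $B\supseteq A$ and a nonempty compact set $C\subseteq X$ such that $(B+x)\cap C$ is meager in $C$ for all $x\in X$.
\end{itemize}
\end{df}

Darji allowed any nonempty compact metric space as the domain of $f$. This gives the same family by \cite[Proposition 3]{DV}. In particular,
$$\text{strongly Haar-meager}\ \Longrightarrow\ \text{Haar-meager}.$$

Haar-meager sets are the category counterpart of the Haar-null sets of Christensen \cite{Christensen}, which are the shy sets of Hunt, Sauer and Yorke \cite{HSY}. They form a $\sigma$-ideal, and in a locally compact group they are just the meager sets \cite{Darji}. See \cite{EN} for a survey. Banakh, G\l\k{a}b, Jab\l o\'nska and Swaczyna \cite{BGJS} placed both families in a hierarchy of Haar-$\mathcal I$ sets, whose lowest levels were studied by Kwela in \cite{Kwela}.

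Two questions arise at each level of this hierarchy. Can the witnessing map be replaced by a compact subset of the group? Do the sets having such a witness form an ideal? For Haar-null sets both answers are positive (see \cite{Christensen} and \cite[Theorem 4.3]{BGJS}). For Haar-finite sets the first answer is positive and the second is negative, already on the real line \cite[Proposition 1.2 and Theorem 6.1]{Kwela}. For category, the questions were raised in \cite[Problems 2 and 3]{Darji} in the following form.
\begin{itemize}
\item Is every Haar-meager set strongly Haar-meager?
\item Is $\SHM$ a $\sigma$-ideal?
\end{itemize}

Both answers are positive in locally compact groups. By \cite[Theorem 5.13]{BGJS}, they are also positive in \emph{hull-compact} groups, i.e., groups in which every compact set lies in a compact subgroup. On the other hand, Elekes, Nagy, Po\'or and Vidny\'anszky \cite{ENPV} found a $G_\delta$ set in $\HM\setminus\SHM$ in the group $\Z^\omega$, and they treated products of countable discrete groups in \cite[Claim 6.2]{ENPV}. They asked which groups satisfy $\HM=\SHM$ \cite[Question 6.1]{ENPV}. The second problem of Darji was left open even for unions of two sets \cite[Question 6.4]{ENPV}.

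We answer all these questions for abelian Polish groups. Section 2 collects the tools. In Section 3 we show that the first problem of Darji always has a positive answer up to a partition into two pieces: \emph{every Haar-meager set is a union of two strongly Haar-meager sets} (Theorem \ref{two}). Thus $\HM$ is the ideal generated by $\SHM$.

In Section 4 we construct a set in $\HM\setminus\SHM$ in every group which fails a certain compactness condition on walks near $0$. In Section 5 we determine the structure of the groups satisfying that condition. The outcome is Theorem \ref{main}: \emph{$\HM=\SHM$ if and only if $\SHM$ is an ideal, if and only if every compact subset of $X$ lies in a locally compact subgroup, if and only if $X$ has a closed hull-compact subgroup with locally compact quotient}. So the two known positive cases, combined by one group extension, account for all positive cases. In particular, both of Darji's problems have negative answers in $C[0,1]$ and $L^1[0,1]$.

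\section{Preliminaries}

Fix a complete invariant metric $d$ on $X$ and put
$$\|x\|=d(x,0),\qquad U_r=\{x:\ \|x\|<r\},\qquad V_r=\{x:\ \|x\|\leq r\}.$$
A set is \emph{precompact} if its closure is compact. Recall that locally compact subgroups of $X$ are closed. If $X$ is not locally compact, then its compact subsets have empty interior.

Let $Y$ be a nonempty compact metrizable space. A continuous map $f\colon Y\to X$ is a \emph{witness} for a Borel set $B\subseteq X$ if $\{y\in Y:\ z+f(y)\in B\}$ is meager for each $z\in X$. A nonempty compact set $C\subseteq X$ is a witness for $B$ if the inclusion $C\to X$ is one.

We use two classical facts about a Borel set $E$ in a product of Polish spaces. By the Kuratowski--Ulam theorem \cite[8.41]{Kechris}, $E$ is meager if and only if comeager many of its sections $E_y$ are meager. By the Montgomery--Novikov theorem \cite[16.1]{Kechris}, the set of those $y$ for which $E_y$ is nonmeager is Borel.

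A continuous map is \emph{semi-open} if the image of each nonempty open set has nonempty interior.

\begin{lem}\label{semi}
Let $h\colon Y\to Z$ be a semi-open map between compact metrizable spaces. Then preimages of meager sets are meager. If $h$ is onto and $E\subseteq Z$ is Borel and nonmeager, then $h^{-1}[E]$ is comeager in some nonempty open set.
\end{lem}

\begin{proof}
The preimage of a closed set with empty interior is closed and has empty interior. This gives the first assertion. For the second, $E$ is comeager in a nonempty open set $O$, so $h^{-1}[E]$ is comeager in $h^{-1}[O]\neq\emptyset$.
\end{proof}

The next lemma is needed only to obtain Cantor sets as witnesses.

\begin{lem}\label{zero}
Let $A_0,A_1,\ldots\subseteq X$ be nonempty compact sets such that each $L_n=A_0+\dots+A_n$ is zero-dimensional. There are $\gamma_n>0$, depending only on $n$ and $L_n$, such that if $\sum_{k>n}\max_{a\in A_k}\|a\|<\gamma_n$ for all $n$, then the compact set $\sum_kA_k$ is zero-dimensional.
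\end{lem}

\begin{proof}
Split $L_n$ into finitely many disjoint compact pieces of diameter less than $2^{-n}$. Let $\gamma_n<2^{-n}$ be less than half the distance between any two of them. Connected subsets of $L_n+U_{\gamma_n}$ have diameter at most $3\cdot2^{-n}$. Hence $\sum_kA_k$ contains no connected set with more than one point.
\end{proof}

The following fact is essentially known (cf.\ \cite[Theorem 5.13]{BGJS} and \cite[Section 6]{ENPV}).

\begin{prop}\label{lc}
Suppose that a continuous map $f\colon2^\omega\to X$ takes values in a locally compact subgroup $L$. Let $C$ be the closure of a nonempty precompact open subset of $L$. Then $C$ is a witness for every Borel set witnessed by $f$.
\end{prop}

\begin{proof}
Let $f$ be a witness for $B$ and fix $z\in X$. For each $y\in L$ the set $\{u:\ z+y+f(u)\in B\}$ is meager. By the Kuratowski--Ulam theorem, there is $u$ such that $\{y\in L:\ z+y+f(u)\in B\}$ is meager in $L$. As $f(u)\in L$, the set $(B-z)\cap L$ is meager in $L$. Since $C$ is the closure of an open subset of $L$, the set $(B-z)\cap C$ is meager in $C$.
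\end{proof}

\section{Unions of two strongly Haar-meager sets}

The image of a witness $f$ need not be a witness (see \cite[Example 11]{DRVV}), because a generic point of the image may carry too little information about its preimages. We restore this information by adding small markers to $f(u)$, which gives a compact set $C$. A further generic translation erases the markers, thanks to the identity
$$\{0,2\}+\{0,1\}=\{0,1,2\}+\{0,1\}.$$
A second compact set $D$ is built so that such erasing translations can be performed inside $D$ at its generic points.

\begin{thm}\label{two}
For every continuous $f\colon2^\omega\to X$ there are nonempty compact sets $C,D\subseteq X$ with the following property. Each Borel set $B$ witnessed by $f$ is a disjoint union of Borel sets $B'$ and $B''$, witnessed by $C$ and $D$, respectively.

If $X$ is not locally compact and $f[2^\omega]$ is zero-dimensional, then $C$ and $D$ can be chosen zero-dimensional.
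\end{thm}

\begin{proof}
By Proposition \ref{lc}, we may assume that $X$ is not locally compact. We proceed in five steps.

\textbf{Step 1: The markers.}

We choose $g_i\in X$ recursively. Given $g_j$ for $j<i$, put
$$M_i=\Big\{\sum_{j<i}m_jg_j:\ m_j\in\Z,\ |m_j|\leq j+2\Big\},\qquad L_i=f[2^\omega]-f[2^\omega]+M_i.$$
The set $L_i$ is compact, symmetric and contains $0$. So we can pick $g_i\notin L_i$ of arbitrarily small norm. Let $\delta_i>0$ be the least of the numbers $\dist(g_i,L_i)$ and $\|x\|$, for $x\in M_{i+1}\setminus\{0\}$. We take the successive elements so small that
$$\sum_{j>i}(j+2)\|g_j\|<\delta_i\qquad\text{for all }i\in\omega.$$
The series $\sum_jm_jg_j$ then converges uniformly over all integer sequences with $|m_j|\leq j+2$. For such sequences we have:
\begin{itemize}
\item[(i)] if $\sum_jm_jg_j=0$, then $m_jg_j=0$ for all $j$;
\item[(ii)] if $m_i=\pm1$ for some $i$, then $\sum_jm_jg_j\notin f[2^\omega]-f[2^\omega]$.
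\end{itemize}
Indeed, in (i) the first nonzero term $m_ig_i$ would have norm at least $\delta_i$, so the tail could not cancel it. A failure of (ii) would give $\dist(g_i,L_i)<\delta_i$.

If $f[2^\omega]$ is zero-dimensional, then so is every finite union of its translates. In this case, using Lemma \ref{zero}, we also make the set
$$f[2^\omega]+\sum_j\{mg_j:\ |m|\leq j+2\}$$
zero-dimensional. It will contain $C$ and a translate of $D$, which gives the last assertion of the theorem.

Put $e_k=g_{2k}$ and $d_k=g_{2k+1}$. Define
$$\Omega_k=\{w\in2^\omega:\ w_j=0\text{ for all }j<k\},\qquad \tau_k(w)=e_k+\sum_jw_jd_j\quad(w\in\Omega_k).$$

\textbf{Step 2: The set $C$.}

List all clopen subsets of $2^\omega\times3^\omega$ as $(H_k)_{k\in\omega}$ in such a way that the truth of $(u,p)\in H_k$ depends only on $u$ and $p|k$. This is possible since each clopen set depends on finitely many coordinates and we may pad the list with copies of $\emptyset$. Let
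$$\Gamma=\{(u,p)\in2^\omega\times3^\omega:\ \forall_k\ (p_k=1\Rightarrow(u,p)\in H_k)\}.$$
This is a nonempty compact space. Define
$$\pi(u,p)=f(u)+\sum_kp_kd_k,\qquad C=\pi[\Gamma].$$

We claim that $\pi\colon\Gamma\to C$ is semi-open. Given a nonempty open $O\subseteq\Gamma$, find $k$ with $\emptyset\neq H_k\cap\Gamma\subseteq O$. The clopen set $\Gamma_k=\{(u,p)\in\Gamma:\ p_k=1\}$ is contained in $O$. It is nonempty: if $(u,p)\in H_k\cap\Gamma$, then $(u,(p_0,\ldots,p_{k-1},1,0,0,\ldots))\in\Gamma_k$. If $(u,p)\in\Gamma_k$ and $(u',p')\in\Gamma\setminus\Gamma_k$, then $p_k-p'_k=\pm1$, so $\pi(u,p)\neq\pi(u',p')$ by (ii). Hence $\pi[\Gamma_k]=C\setminus\pi[\Gamma\setminus\Gamma_k]$ is a nonempty open subset of $C$ contained in $\pi[O]$.

Next, we claim that for each $k$ the map
$$\Phi_k\colon\Gamma\times\Omega_k\to2^\omega\times4^\omega,\qquad\Phi_k(u,p,w)=(u,p+w),$$
is semi-open. Here $p+w$ is the coordinatewise sum of integers. Let $O$ be an open neighborhood of $(u^0,p^0,w^0)$. Choose $l\geq k$ and an open $U\ni u^0$ such that $O$ contains all $(u,p,w)\in\Gamma\times\Omega_k$ with $u\in U$, $p|l=p^0|l$ and $w|l=w^0|l$. Shrink $U$ so that $(u,p^0)\in H_j$ whenever $u\in U$, $j<l$ and $p^0_j=1$.

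Take any $u\in U$ and any $v\in4^\omega$ with $v|l=(p^0+w^0)|l$. For $j<l$ put $p_j=p^0_j$ and $w_j=w^0_j$. For $j\geq l$ write $v_j=p_j+w_j$ with $p_j\in\{0,2\}$ and $w_j\in\{0,1\}$. Then $(u,p)\in\Gamma$, so $(u,p,w)\in O$ and $(u,v)\in\Phi_k[O]$. Thus $\Phi_k[O]$ has nonempty interior.

\textbf{Step 3: The set $D$.}

Consider the compact space
$$\Delta=\{(\varepsilon,n)\in2^\omega\times\omega^\omega:\ \forall_j\ n_j\leq\varepsilon_0+\dots+\varepsilon_j\}$$
and define
$$\rho(\varepsilon,n)=\sum_j(\varepsilon_je_j+n_jd_j),\qquad D=\rho[\Delta].$$
A \emph{cylinder of length $k$} is the set of all points of $\Delta$ which agree with a given $(\varepsilon^0,n^0)\in\Delta$ at all indices $j<k$. Cylinders form a base of $\Delta$.

Let $O$ be such a cylinder. Denote by $O^*$ the clopen set of all $(\varepsilon,n)\in\Delta$ with $\varepsilon_j=\varepsilon^0_j$ and $n_jd_j=n^0_jd_j$ for all $j<k$. (It can be larger than $O$ if some $d_j$ has finite order.) Replacing $n|k$ by $n^0|k$ shows that $\rho[O^*]=\rho[O]$. By (i) and since $e_j\neq0$, this set is disjoint from the compact set $\rho[\Delta\setminus O^*]$. So $\rho[O]$ is open in $D$, and $\rho\colon\Delta\to D$ is semi-open.

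For the same cylinder $O$, let $O_0=\{(\varepsilon,n)\in O:\ \varepsilon_k=0\}$. This is a nonempty clopen set. Define
$$\Theta\colon O_0\times\Omega_k\to O,\qquad\Theta(\varepsilon,n,w)=(\varepsilon+\mathbf 1_k,n+w),$$
where $\mathbf 1_k$ is the characteristic function of $\{k\}$. Note that
\begin{equation}\label{shift}
\rho(\Theta(a,w))=\rho(a)+\tau_k(w)\qquad\text{for }a\in O_0,\ w\in\Omega_k.
\end{equation}

The map $\Theta$ is semi-open. Indeed, fix $(\varepsilon,n,w)\in O_0\times\Omega_k$ and $l>k$. Suppose that $(\varepsilon',n')\in\Delta$ agrees with $\Theta(\varepsilon,n,w)$ below $l$. For $j<l$ put $n''_j=n_j$ and $w''_j=w_j$. For $j\geq l$ put $n''_j=\max(n'_j-1,0)$ and $w''_j=n'_j-n''_j$. Then $(\varepsilon'-\mathbf 1_k,n'',w'')$ belongs to $O_0\times\Omega_k$, agrees with $(\varepsilon,n,w)$ below $l$, and is mapped to $(\varepsilon',n')$.

\textbf{Step 4: The set $B'$.}

Let $B$ be a Borel set witnessed by $f$. Define
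$$B_k=\big\{x\in B:\ \{w\in\Omega_k:\ x+\tau_k(w)\in B\}\text{ is nonmeager in }\Omega_k\big\},$$
and put $B'=\bigcup_kB_k$ and $B''=B\setminus B'$. These sets are Borel by the Montgomery--Novikov theorem.

We show that $C$ is a witness for $B'$. Fix $z\in X$ and $k\in\omega$. The Borel set
$$\Big\{(u,v)\in2^\omega\times4^\omega:\ z+e_k+\sum_jv_jd_j+f(u)\in B\Big\}$$
is meager, since its section at every $v$ is meager. By Lemma \ref{semi}, its preimage under $\Phi_k$ is meager too. This preimage equals
$$\{(a,w)\in\Gamma\times\Omega_k:\ z+\pi(a)+\tau_k(w)\in B\}.$$
By the Kuratowski--Ulam theorem, $z+\pi(a)\notin B_k$ for comeager many $a\in\Gamma$. As $k$ was arbitrary, $\pi^{-1}[B'-z]$ is meager. Since $\pi$ is a semi-open surjection, Lemma \ref{semi} shows that $(B'-z)\cap C$ is meager in $C$.

\textbf{Step 5: The set $B''$.}

Suppose that $(B''-z)\cap D$ is nonmeager in $D$ for some $z\in X$. By Lemma \ref{semi}, the set $E=\rho^{-1}[B''-z]$ is comeager in some cylinder $O$, say of length $k$. Let $O_0$ and $\Theta$ be as in Step 3. Then $\Theta^{-1}[E]$ is comeager in $O_0\times\Omega_k$. By the Kuratowski--Ulam theorem, there is $a\in O_0\cap E$ such that $\Theta(a,w)\in E$ for comeager many $w\in\Omega_k$.

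The point $x=z+\rho(a)$ lies in $B''$. By (\ref{shift}), we have $x+\tau_k(w)\in B''\subseteq B$ for comeager many $w\in\Omega_k$. Thus $x\in B_k\subseteq B'$, a contradiction. Hence $D$ is a witness for $B''$.
\end{proof}

\begin{cor}\label{gen}
In every abelian Polish group, $\HM=\{A'\cup A'':\ A',A''\in\SHM\}$.
\end{cor}

\begin{proof}
For one inclusion, apply Theorem \ref{two} to a Borel hull of a given Haar-meager set. The other holds because $\HM$ is an ideal containing $\SHM$.
\end{proof}

\section{Haar-meager sets which are not strongly Haar-meager}

By Corollary \ref{gen}, $\SHM$ fails to be an ideal as soon as it differs from $\HM$. The following condition will turn out to decide whether it does.

\begin{df}
Let $S\subseteq X$ and $r>0$. An $(S,r)$-walk is a finite sequence $x_0=0,x_1,\ldots,x_n$ of points of $U_r$ such that $x_{i+1}-x_i\in S$ for all $i<n$. By $\langle S\rangle_r$ we denote the set of last points of all $(S,r)$-walks. We say that $X$ has property $(P_r)$ if $\langle S\rangle_r$ is precompact for every countable compact $S\subseteq X$.
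\end{df}

Our example has the same overall shape as the one in \cite{ENPV}. We place translates of all compact sets apart from each other in one closed set, and then delete a relatively meager part of each. In \cite{ENPV} the meagerness of the deleted part comes from the ordering of $\Z$. Here it comes from walks.

The method of translating compact sets apart is due to Solecki \cite{Solecki} and to Elekes and Vidny\'anszky \cite{EV}. We prove the version that we need; for $\Z^\omega$ compare \cite[Section 3]{ENPV}.

\begin{lem}\label{apart}
Suppose that $X$ is not locally compact, and let $S\subseteq X$ be compact with $0\in S$. There is a closed set $F\subseteq X$ such that every nonempty compact set $K\subseteq X$ has a translate $K'$ with $F\cap(K'+S)=K'$.
\end{lem}

\begin{proof}
Enlarging $S$, we may assume that $S=-S$. No ball in $X$ is totally bounded. So we can choose numbers $0<\delta_n\leq\varepsilon_n$, with $\varepsilon_{n+1}=\delta_n/16$, such that $U_{\varepsilon_n}$ is not covered by finitely many translates of $U_{2\delta_n}$. Then for every compact $L$ there is a point of $U_{\varepsilon_n}$ outside $L+U_{\delta_n}$.

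Let $\mathcal E$ be the family of nonempty finite subsets of a fixed countable dense subset of $X$. Put $z_\emptyset=0$. By recursion on $n$, for all $s=(E_0,\ldots,E_n)\in\mathcal E^{n+1}$ we choose $z_s\in z_{s|n}+U_{\varepsilon_n}$ so that the sets $E_s=E_n+z_s$ satisfy
\begin{equation}\label{sep}
\dist(E_s,E_t+S)\geq\delta_n\qquad\text{for distinct }s,t\in\mathcal E^{n+1}.
\end{equation}
To do this, go through $\mathcal E^{n+1}$ in order type $\omega$. Condition (\ref{sep}) is symmetric in $s$ and $t$. So at stage $s$ we only need $z_s-z_{s|n}\notin L+U_{\delta_n}$, where $L$ is the union of the compact sets $E_t+S-E_n-z_{s|n}$ over the finitely many earlier $t$.

Let $F_n$ be the set of all $x$ with $\dist(x,E_s)\leq\delta_n/4$ for some $s\in\mathcal E^{n+1}$. It is closed, being a union of closed sets at mutual distances at least $\delta_n/2$. Put $F=\bigcap_nF_n$.

Given $K$, choose $E_n\in\mathcal E$ within Hausdorff distance $\delta_n/8$ of $K$. Put $s_n=(E_0,\ldots,E_n)$, $z=\lim_nz_{s_n}$ and $K'=K+z$. Since $\|z-z_{s_n}\|\leq\sum_{i>n}\varepsilon_i\leq\delta_n/8$, the Hausdorff distance between $K'$ and $E_{s_n}$ is at most $\delta_n/4$. Hence $K'\subseteq F\cap(K'+S)$.

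Conversely, let $x\in F\cap(K'+S)$ and $n\in\omega$. Then $x$ is within $\delta_n/4$ both of $E_{s_n}+S$ and of some $E_s$ with $s\in\mathcal E^{n+1}$. By (\ref{sep}), $s=s_n$. So $\dist(x,K')\leq\delta_n/2$ for all $n$, and $x\in K'$.
\end{proof}

\begin{thm}\label{example}
Suppose that $(P_r)$ fails for every $r>0$. Then there is a $G_\delta$ set $R\subseteq X$ such that:
\begin{itemize}
\item[(a)] every nonempty compact set has a translate in which $R$ is comeager;
\item[(b)] $R$ has a witness $f\colon2^\omega\to X$ with zero-dimensional image.
\end{itemize}
In particular, $R\in\HM\setminus\SHM$.
\end{thm}

\begin{proof}
For each $j$ choose a countable compact $T_j$ such that $\langle T_j\rangle_{2^{-j}}$ is not precompact. In particular, $X$ is not locally compact. Steps of a walk inside $U_{2^{-j}}$ have norm less than $2^{1-j}$, so we may assume that $0\in T_j\subseteq V_{2^{1-j}}$. The sets $S_k=\bigcup_{j\geq k}T_j$ are then countable and compact, and $0\in S_k\subseteq V_{2^{1-k}}$. Apply Lemma \ref{apart} to $S_0$ and define
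$$R=F\setminus\bigcup_k\{x\in X:\ x+S_k\subseteq F\}.$$
This is a $G_\delta$ set.

\textbf{(a):} Let $K'$ be a translate given by Lemma \ref{apart}. Since $F\cap(K'+S_0)=K'$, the set $K'\setminus R$ is the union of the closed sets $\{x\in K':\ x+S_k\subseteq K'\}$, for $k\in\omega$. Suppose that the $k$th of them has nonempty interior in $K'$. Then it contains $K'\cap(x+U_{2^{-j}})$ for some $x\in K'$ and $j\geq k$. Induction on the length of a walk gives $x+\langle T_j\rangle_{2^{-j}}\subseteq K'$. This contradicts the choice of $T_j$. So $K'\setminus R$ is meager in $K'$.

\textbf{(b):} Finite sums of the sets $S_k$ are countable and compact, hence zero-dimensional. By Lemma \ref{zero}, we can choose $k_0<k_1<\ldots$ so that $\sum_iS_{k_i}$ is zero-dimensional. Let $Y_i$ be the space $S_{k_i}$ with an extra isolated point $*$. The product $Y=\prod_iY_i$ is compact, zero-dimensional and without isolated points, so it is a Cantor set. Define a continuous map $f\colon Y\to X$ by $f(y)=\sum_iy_i$, where $*$ is counted as $0$. Its image is $\sum_iS_{k_i}$.

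Fix $z\in X$ and a nonempty basic open set $O\subseteq Y$. We find a nonempty open subset of $O$ on which $z+f$ avoids $R$. If $z+f[O]\not\subseteq F$, take $\{y\in O:\ z+f(y)\notin F\}$. Otherwise, pick a coordinate $i$ not restricted by $O$ and take $\{y\in O:\ y_i=*\}$. For $y$ in this set, varying the $i$th coordinate shows that $z+f(y)+S_{k_i}\subseteq F$, so $z+f(y)\notin R$. Therefore $f^{-1}[R-z]$ is nowhere dense.
\end{proof}

The complexity of $R$ is optimal, as $F_\sigma$ Haar-meager sets are strongly Haar-meager \cite{ENPV}.

\section{Groups in which the two notions coincide}

It remains to describe the groups with property $(P_r)$. We follow the plan of the Gleason--Yamabe theorem: first we factor out small subgroups, and then we build one-parameter subgroups from escape times (see \cite{Tao} for these classical ideas). In our setting local compactness is the conclusion, and the following property replaces it as an assumption.
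\begin{itemize}
\item[$(Q_r)$] If $\delta_k\to0$ and $y_k\in\langle U_{\delta_k}\rangle_r$, then $(y_k)$ has a convergent subsequence.
\end{itemize}
Note that $(P_r)$ implies $(Q_r)$. Indeed, choose a $(U_{\delta_k},r)$-walk ending at $y_k$ for each $k$. The steps of all these walks, together with $0$, form a countable compact set.

A group has \emph{no small subgroups} if some neighborhood of $0$ contains no nontrivial subgroup.

\begin{lem}\label{trap}
If $X$ satisfies $(Q_r)$, then there is a closed subgroup $N\subseteq V_{r/2}$ such that $X/N$ has no small subgroups.
\end{lem}

\begin{proof}
Put $Z=\bigcap_{\delta>0}\overline{\langle U_\delta\rangle_r}$. Every sequence $(z_k)$ in $Z$ satisfies $\|z_k-y_k\|\to0$ for some $y_k\in\langle U_{1/k}\rangle_r$, so $Z$ is compact by $(Q_r)$. Moreover,
$$\sup\{\dist(y,Z):\ y\in\langle U_\delta\rangle_r\}\to0\qquad\text{as }\delta\to0,$$
because the limit points provided by $(Q_r)$ lie in $Z$. As the hyperspace of $Z$ is compact, we obtain:
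\begin{itemize}
\item[$(*)$] if $\delta_k\to0$ and $G_k\subseteq\langle U_{\delta_k}\rangle_r$ are subgroups, then a subsequence of $(G_k)$ converges in the Hausdorff distance to a compact subgroup.
\end{itemize}

Suppose that the lemma fails. Then for every closed subgroup $N\subseteq V_{r/2}$ and every $\delta>0$ there is a closed subgroup $N'$ with $N\subsetneq N'\subseteq N+U_\delta$.

Fix $0<\delta<r/2$. Build a strictly increasing transfinite chain of closed subgroups with $N_0=\{0\}$, $N_{\alpha+1}\subseteq N_\alpha+U_\delta$ and $N_\lambda=\overline{\bigcup_{\alpha<\lambda}N_\alpha}$ for limit $\lambda$. Continue until a group is not contained in $V_{r/2}$. This must happen, and it happens at a successor stage, so the whole chain lies in $U_r$. By transfinite induction, the whole chain lies in $\langle U_\delta\rangle_r$: for $\alpha>0$, each point of $N_\alpha$ is at distance less than $\delta$ from a point of an earlier group.

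Do this for a sequence $\delta_k\to0$, and let $G_k$ be the last group of the $k$th chain. By $(*)$, we may assume that $G_k$ converges to a compact subgroup $G$. It contains a point of norm at least $r/2$, so it has a nontrivial continuous character $\chi$. Extend $|\chi-1|$ to a continuous function $h\colon X\to[0,2]$ and put $\theta(A)=\sup_{x\in A}h(x)$. Observe that:
\begin{itemize}
\item if $A_k$ converges in the Hausdorff distance to a compact set $A$, then $\theta(A_k)\to\theta(A)$;
\item if $H$ is a subgroup of $G$, then $\theta(H)=0$ or $\theta(H)\geq\sqrt3$, since $\chi[H]$ is a subgroup of the circle.
\end{itemize}

In particular, $\theta(G_k)>1$ for large $k$. Let $H'_k$ be the first group in the $k$th chain with $\theta(H'_k)>1$. Its index is not $0$, as $h(0)=0$. It is not a limit ordinal, as $h$ is continuous. So $H'_k$ has a predecessor $H_k$, and
$$H_k\subseteq H'_k\subseteq H_k+U_{\delta_k},\qquad\theta(H_k)\leq1<\theta(H'_k).$$
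By $(*)$, along a subsequence $H_k$ and $H'_k$ converge to the same compact subgroup $H$ of $G$. Then $\theta(H)=1$, which is impossible.
\end{proof}

\begin{lem}\label{nss}
If $X$ satisfies $(Q_r)$ and has no small subgroups, then $X$ is locally compact.
\end{lem}

\begin{proof}
Choose $0<s<r$ so that $V=V_s$ contains no nontrivial subgroup. For $y\neq0$ let
$$n(y)=\min\{n\geq1:\ ny\notin V\},$$
and let $n(0)=\infty$. The function $n$ is upper semicontinuous, and $n(y)\to\infty$ as $y\to0$. Let $\mathcal L$ be the set of all continuous homomorphisms $\varphi\colon\R\to X$ which map $[0,1]$ into $V$. We first prove:
\begin{itemize}
\item[$(**)$] if $y_k\to0$, and integers $m_k\to\infty$ satisfy $m_k\leq n(y_k)$, then the functions $t\mapsto\lfloor tm_k\rfloor y_k$ have a subsequence converging locally uniformly to an element of $\mathcal L$.
\end{itemize}

If $0\leq j_k<m_k$, then $0,y_k,\ldots,j_ky_k$ is a walk inside $V$. So $\{j_ky_k:\ k\in\omega\}$ is precompact by $(Q_r)$. If moreover $j_k/m_k\to0$, then all multiples of any limit point of $(j_ky_k)$ lie in $V$, and hence $j_ky_k\to0$. The same holds along any subsequence. Thus for each $\varepsilon>0$ there is $\gamma>0$ such that
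\begin{equation}\label{equi}
\|jy_k\|<\varepsilon\qquad\text{for all large }k\text{ and all }|j|\leq\gamma m_k.
\end{equation}
Pass to a subsequence along which $\lfloor tm_k\rfloor y_k$ converges for every rational $t\in[0,1)$. We have $y_k\to0$ and
$$\lfloor(t+t')m_k\rfloor-\lfloor tm_k\rfloor-\lfloor t'm_k\rfloor\in\{0,1\}.$$
So the sequence converges for every rational $t$, and the limit is additive in $t$. By (\ref{equi}) and completeness, it converges locally uniformly on $\R$ to a continuous homomorphism. This homomorphism maps $[0,1]$ into the closed set $V$, which proves $(**)$.

It follows that every sequence $(\varphi_k)$ in $\mathcal L$ has a subsequence converging locally uniformly in $\mathcal L$. Indeed, choose $m_k\geq k$ such that $\|\varphi_k(t)\|<1/k$ on $[0,1/m_k]$, and apply $(**)$ to $y_k=\varphi_k(1/m_k)$. Hence the set $A=\{\varphi(1):\ \varphi\in\mathcal L\}$ is compact. We show that it is a neighborhood of $0$.

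Suppose that $x_k\to0$ and $x_k\notin A$. The function $a\mapsto n(x_k-a)$ is finite and upper semicontinuous on $A$. So it attains its maximum $m_k$ at some point $\varphi_k(1)$, with $\varphi_k\in\mathcal L$. Put $y_k=x_k-\varphi_k(1)$. Since $0\in A$, we have $m_k=n(y_k)\geq n(x_k)\to\infty$.

We may assume that $\varphi_k\to\psi\in\mathcal L$. Then $y_k\to-\psi(1)$. As $n(y_k)\to\infty$, all multiples of $\psi(1)$ lie in $V$, so $\psi(1)=0$. Thus $\psi$ has period $1$, its whole image lies in $V$, and $\psi=0$. Therefore $y_k\to0$, and $\varphi_k\to0$ uniformly on $[0,1]$.

By $(**)$, after passing to a subsequence, there is $\varphi\in\mathcal L$ with
$$\max_{0\leq j\leq m_k}\|jy_k-\varphi(j/m_k)\|\to0.$$
The homomorphisms $\varphi'_k(t)=\varphi_k(t)+\varphi(t/m_k)$ tend to $0$ uniformly on $[0,1]$, so they belong to $\mathcal L$ for large $k$. Moreover,
$$j(x_k-\varphi'_k(1))=jy_k-\varphi(j/m_k)\in V$$
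for large $k$ and all $1\leq j\leq m_k$. Thus $n(x_k-\varphi'_k(1))>m_k$, contrary to the maximality of $m_k$.
\end{proof}

We can now give the classification.

\begin{thm}\label{main}
For an abelian Polish group $X$ the following are equivalent:
\begin{itemize}
\item[(a)] every Haar-meager subset of $X$ is strongly Haar-meager;
\item[(b)] the strongly Haar-meager subsets of $X$ form a $\sigma$-ideal;
\item[(c)] the strongly Haar-meager subsets of $X$ form an ideal;
\item[(d)] $X$ has property $(P_r)$ for some $r>0$;
\item[(e)] $X$ has a closed hull-compact subgroup $N$ such that $X/N$ is locally compact;
\item[(f)] every compact subset of $X$ is contained in a locally compact subgroup.
\end{itemize}
\end{thm}

\begin{proof}
Since $\HM$ is a $\sigma$-ideal, (a) implies (b). Trivially, (b) implies (c), and (c) implies (a) by Corollary \ref{gen}. Theorem \ref{example} shows that (a) implies (d), and Proposition \ref{lc} shows that (f) implies (a). Two implications remain.

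\textbf{(d)$\Rightarrow$(e):} As $X$ satisfies $(Q_r)$, Lemma \ref{trap} gives a closed subgroup $N\subseteq V_{r/2}$ such that $X/N$ has no small subgroups. Equip the Polish group $X/N$ with the complete invariant metric given by $\|x+N\|=\dist(x,N)$. A $(U_\delta,r/2)$-walk in $X/N$ lifts step by step to a $(U_\delta,r)$-walk in $X$, because $\dist(x,N)<r/2$ implies $\|x\|<r$. So $X/N$ satisfies $(Q_{r/2})$, and it is locally compact by Lemma \ref{nss}.

Let $K\subseteq N$ be compact. Choose finite $2^{-j}$-nets $E_j$ in $K$. Let $S$ consist of $0$, the points of $\pm E_0$, and all $\pm(x-y)$ with $x\in E_{j+1}$, $y\in E_j$ and $\|x-y\|\leq2^{-j}$ for some $j$. Then $S\subseteq N$ is countable and compact. Since $N\subseteq U_r$, the subgroup generated by $S$ equals $\langle S\rangle_r$. Its closure is compact by $(P_r)$. It contains all the sets $E_j$, hence also $K$. So $N$ is hull-compact.

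\textbf{(e)$\Rightarrow$(f):} Let $q\colon X\to X/N$ be the quotient map and let $K\subseteq X$ be compact. Take an open compactly generated subgroup $G$ of $X/N$ containing $q[K]$. By \cite[Theorem 9.8]{HR}, $G$ is isomorphic to the product of some $\R^a\times\Z^b$ and a compact group. Thus $G=E+\Lambda$, where $E$ is compact and $\Lambda\cong\Z^{a+b}$ is a closed discrete subgroup. Lifting a basis of $\Lambda$, we get a subgroup $\Lambda'\subseteq X$ which $q$ maps bijectively onto $\Lambda$.

Under a continuous open surjection between Polish spaces, every compact set is the image of a compact set \cite[Chapter IX, \S2, Proposition 18]{Bourbaki}. So there is a symmetric compact set $K'\subseteq q^{-1}[G]$ with $K\cup\{0\}\subseteq K'$ and $E\subseteq q[K']$. The set
$$N\cap(K'+K'+K'+\Lambda')$$
is compact, since only finitely many $\lambda\in\Lambda'$ satisfy $-q(\lambda)\in q[K'+K'+K']$. Let $M$ be a compact subgroup of $N$ containing it, and put $L=K'+M+\Lambda'$.

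For $x,x'\in K'$ there are $x''\in K'$ and $\lambda\in\Lambda'$ with $q(x+x')=q(x''+\lambda)$. Then $x+x'-x''-\lambda\in M$. Hence $K'+K'\subseteq L$, and $L$ is a subgroup containing $K$. If $W\subseteq X/N$ is open and precompact, then $q^{-1}[W]$ meets $K'+M+\lambda$ for only finitely many $\lambda\in\Lambda'$. So $L$ is a locally finite union of compact sets, and it is locally compact.
\end{proof}

The next corollary is a category counterpart of \cite[Theorem 6.1]{Kwela}. As in that theorem, the witnesses are Cantor sets in the group.

\begin{cor}\label{cantor}
Suppose that $X$ fails the conditions of Theorem \ref{main}. Then there are two Borel subsets of $X$, each witnessed by a Cantor set in $X$, whose union is not strongly Haar-meager.
\end{cor}

\begin{proof}
The group $X$ is not locally compact. Apply Theorem \ref{two} to the set $R$ and the map $f$ from Theorem \ref{example}. We get a partition of $R$ into two Borel sets witnessed by zero-dimensional compact sets. Both pieces are nonempty, as $R\notin\SHM$. A compact set witnessing a nonempty set has no isolated points, because any given point lies in some translate of that set. So both witnesses are Cantor sets.
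\end{proof}

\begin{cor}
A connected abelian Polish group satisfies the conditions of Theorem \ref{main} if and only if it is locally compact. In particular, they fail in $\R^\omega$ and in every infinite-dimensional separable Banach space. They also fail in $\Z^\omega$.
\end{cor}

\begin{proof}
Locally compact groups satisfy (f). Conversely, if a compact set generates a dense subgroup of $X$, then (f) implies that $X$ is locally compact. In $\Z^\omega$ the unit vectors together with $0$ form such a set. If $X$ is connected, then every neighborhood of $0$ generates $X$. Take a dense sequence $(x_k)$ and write $x_k$ as a finite sum of elements of $U_{2^{-k}}$. All these summands together with $0$ form the required compact set.
\end{proof}

Two questions remain. The first has a positive answer in uncountable totally disconnected groups, by Theorem \ref{two}, since their compact subsets are zero-dimensional.

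\begin{question}
Is every Haar-meager subset of an uncountable abelian Polish group covered by finitely many Borel sets, each witnessed by a Cantor set in the group?
\end{question}

Haar-meager sets in arbitrary Polish groups were defined in \cite{DRVV} by means of two-sided translates. Our way of erasing markers relies on commutativity.

\begin{question}
Does Corollary \ref{gen} hold in all Polish groups?
\end{question}

\end{document}
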